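\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\1}{\mathds{1}}
\newcommand{\vF}{v_{\rm F}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
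\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Magnetic catalysis in graphene at every Coulomb coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the many-body Hamiltonian of neutral graphene in a magnetic field, with an even number $N$ of Dirac flavors, unscreened Coulomb interactions and an arbitrary ultraviolet cut-off. We prove that, whatever the coupling strength, its ground states form a single $U(N)$ multiplet determined by the magnetic flux. Any constant field $B>0$ therefore breaks $U(N)$ spontaneously to $U(N/2)\times U(N/2)$. In the thermodynamic limit each flavor carries exactly the charge density $\pm B/(4\pi)$, and a chiral condensate of at least this size. We also obtain a sharp lower bound on the condensate for all masses and temperatures. We use no mean-field approximation, no projection onto one Landau level and no smallness assumption.
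\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Near the Fermi energy, the electrons of graphene are described by four flavors (two spins and two valleys) of massless Dirac fermions in the plane, which repel each other through the potential $1/|x|$~\cite{CGPNG}. In atomic units the coupling constant is the inverse $\alpha=1/\vF$ of the Fermi velocity, and it is of order one. A central question is whether the repulsion leaves the Dirac sea intact, or breaks the $U(4)$ flavor symmetry and generates a mass. Since there is no small parameter, one would like an answer that holds at every coupling.

Hainzl, Lewin and Sparber~\cite{HLS} studied the Dirac sea without perturbation theory, in the Hartree-Fock approximation. They proved that the free sea is the ground state when $\alpha\leq0.486$; see~\cite{BM} for later work on this model. For the many-body problem, the ground state was constructed for weak short range interactions in~\cite{GM}, and electromagnetic interactions were analyzed order by order in~\cite{GMP}.

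In a perpendicular magnetic field a definite answer has long been expected: the symmetry should be broken for \emph{every} $\alpha>0$. This is the \emph{magnetic catalysis} of Gusynin, Miransky and Shovkovy~\cite{GMS}, applied to graphene in~\cite{Kh,GGMS} and reviewed in~\cite{MS}. The same symmetry breaking is predicted by the theory of \emph{quantum Hall ferromagnetism}~\cite{NM,YDM}, and it is observed in neutral samples~\cite{Young}. The usual arguments rely on a gap equation or on a projection onto the zeroth Landau level. In graphene this projection cannot be justified by taking the field large, because the level spacing $\vF\sqrt{2B}$ and the Coulomb energy $\sqrt B$ scale in the same way.

The work closest to ours is that of Semenoff and Zhou~\cite{SZ}, who kept all the Landau levels and identified the ground state by degenerate perturbation theory in $\alpha$. They argued that the flavor density receives no corrections, and found that the first correction to the chiral condensate is positive. More recently, Dumitrescu and Maldacena~\cite{DM} analyzed the related problem of QED$_3$ for strong fields or for many flavors. We know of no proof of symmetry breaking at a coupling of order one.

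In this paper we give such a proof for all couplings. We take the second quantized Hamiltonian from which the model of~\cite{HLS} is derived, with $N=2r$ flavors, on a torus crossed by $k$ flux quanta. We show that its ground states form one irreducible representation of $U(N)$, whose Young diagram is a rectangle with $r$ rows and $k$ columns. For a constant field $B>0$, the charge density $\rho_a$ and the chiral condensate $s_a$ of the flavor $a$ in the highest weight state satisfy
$$\rho_a=\tau_a\frac{B}{4\pi},\qquad \tau_a s_a\geq\frac{B}{4\pi}$$
in the thermodynamic limit. Here $\tau_a=1$ for half of the flavors and $\tau_a=-1$ for the others. Neither the coupling nor the cut-off appears in these formulas. In the presence of a symmetry breaking mass $m>0$ and at inverse temperature $\beta$, we prove that the condensate per flavor and unit area is at least
$$\frac{B}{4\pi}\tanh\frac{\beta m}{2},$$
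which is the contribution of a non-interacting zeroth Landau level. The description of the ground states and this last bound remain valid for non-uniform fields and in the presence of finitely many photon modes.

Our starting observation is that the index of the Dirac operator plays the role of the sublattice imbalance in Lieb's theorem on the Hubbard model~\cite{Lieb}. We use his spin reflection positivity, which was extended to more general interactions and to bosons in~\cite{FL,Miyao}, and the Lieb-Mattis idea of identifying quantum numbers through an overlap~\cite{LM}. These results concern two flavors on a lattice. To reach the $U(4)$ symmetry of graphene we combine positivity with Howe duality~\cite{Howe}. We also need a new irreducibility argument, because the densities no longer commute once a cut-off is imposed. The bound on the condensate comes from a smaller invariant cone, attached to a pseudo-unitary group. It is a counterpart of the ferrimagnetic inequalities of~\cite{SQT}, and similar groups are used against the sign problem in~\cite{WLITH}. At positive temperature we adapt the spectral flow argument of Vafa and Witten~\cite{VW}.

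We should say what is not proved. We show that the interaction splits the zeroth Landau level, in the sense of the mean energy of its spectral function, but we do not obtain a volume-independent gap for charged excitations. For $B=0$ we prove that the ground state is a unique singlet in every box, which does not decide whether the symmetry is broken in infinite volume. Finally, the cut-off is arbitrary but finite, and $N$ must be even.

The model is defined in Section~\ref{sec:model}, and the results on its ground states are stated in Section~\ref{sec:main}. In Section~\ref{sec:chiral} we deduce them from a general theorem, which also covers photons, monopoles and lattice models. Section~\ref{sec:mass} deals with the response to a mass term. The general theorem is proved in Section~\ref{sec:proof}, and its irreducibility hypothesis is verified in the Appendix.

\section{Many-body theory of graphene in a magnetic field}\label{sec:model}

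We work on the torus $(\R/L\Z)^2$, with a smooth magnetic field $B(x)$ of total flux $2\pi k$, where $k\geq0$ is an integer. Let $A$ be a vector potential for $B$, and let
$$D=\sig\cdot(-i\nabla-A),\qquad \sig=(\sigma^1,\sigma^2),$$
with the corresponding magnetic periodic boundary conditions. For a cut-off $\Lambda>0$, the one-particle space is
$$\gH=\Pi L^2,\qquad \Pi=\1(|D|\leq\Lambda).$$
This is the magnetic version of the cut-off of~\cite{HLS}. For a constant field it retains the Landau levels $\pm\sqrt{2Bn}$ with $2Bn\leq\Lambda^2$. We shall always be in one of two cases:
\begin{enumerate}
\item[(M)] $k\geq1$;
\item[(Z)] $A=0$ and $\Lambda\geq2\pi/L$.
\end{enumerate}

The matrix $\Sigma=\sigma^3$ anticommutes with $D$ and therefore commutes with $\Pi$. Hence $\gH=\gH_+\oplus\gH_-$, with $\Sigma=\pm1$ on $\gH_\pm$. In case (M), the kernel of $D$ has dimension $k$ and lies in $\gH_+$~\cite{AC,DN}. Since $D$ pairs the other eigenfunctions of $D^2$ in $\gH_+$ with those in $\gH_-$, the dimensions $d_\pm=\dim\gH_\pm$ satisfy
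\begin{equation}\label{eq:index}
d_+-d_-=k.
\end{equation}
This is also true in case (Z). We call an operator on $\gH$ \emph{even} if it commutes with $\Sigma$, and \emph{odd} if it anticommutes with $\Sigma$.

Let $N=2r$ be even; for graphene, $N=4$. The Fock space is $\sF=\bigwedge(\gH\otimes\C^N)$, and $c_a^*(u)$ creates an electron of flavor $a$ in the state $u\in\gH$. We order all one-body observables symmetrically. That is, for $T$ acting on $\gH\otimes\C^N$ and $f$ acting on $\gH$, we put
$$\bQ(T)=\dG(T)-\tfrac12\tr T,\qquad \rho(f)=\bQ(f\otimes1).$$
The charge density operator $\rho(x)$ is defined by $\int f(x)\rho(x)\,dx=\rho(\Pi f\Pi)$. The Hamiltonian is
\begin{equation}\label{eq:H}
\bH=\vF\,\rho(D)+\frac12\iint\rho(x)\,W(x-y)\,\rho(y)\,dx\,dy,
\end{equation}
where $\vF>0$ and $W$ is the periodic Coulomb potential,
$$W(x)=\frac1{L^2}\sum_{p\in(2\pi/L)\Z^2}\widehat W(p)e^{ip\cdot x},\qquad \widehat W(p)=\frac{2\pi}{|p|}\quad(p\neq0).$$
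The coefficient $\widehat W(0)$ is any positive number. It does not affect neutral states.

It is convenient to write the interaction as a finite sum of squares. The series
\begin{equation}\label{eq:tensor}
\frac1{L^2}\sum_p\widehat W(p)\;\Pi e^{ip\cdot x}\Pi\otimes\Pi e^{-ip\cdot x}\Pi
\end{equation}
converges, because the elements of $\gH$ are smooth. Written with sines and cosines, it is a non-negative symmetric tensor over the real vector space of even Hermitian operators. It is thus equal to $\sum_\mu f_\mu\otimes f_\mu$ for finitely many such operators $f_\mu$, and
\begin{equation}\label{eq:H2}
\bH=\rho(\vF D)+\frac12\sum_\mu\rho(f_\mu)^2.
\end{equation}
Since every $\widehat W(p)$ is positive, the $f_\mu$ span the space of all the operators $\Pi f\Pi$ with $f$ a smooth function.

The Hamiltonian commutes with the flavor group $U(N)$. With $E_{ab}$ the matrix units of $\C^N$, the flavor charges and the mass operators are
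$$Q_{ab}=\bQ(1\otimes E_{ab}),\qquad S_{ab}=\bQ(\Sigma\otimes E_{ab}).$$
A \emph{highest weight vector} is a common eigenvector of the $Q_{aa}$ which is annihilated by the $Q_{ab}$ with $a<b$. Its weight is the list of its eigenvalues. We let $\tau_a=1$ for $a\leq r$ and $\tau_a=-1$ for $a>r$.

\section{Flavor symmetry breaking in neutral graphene}\label{sec:main}

In this section we describe the ground states of~\eqref{eq:H}. Without interaction and in case (M), the lowest eigenvalue has multiplicity $2^{Nk}$, since the zero modes can be filled at will. The interaction selects the same representation at every coupling.

\subsection{The ground state multiplet}

\begin{theorem}[Ground states of graphene]\label{thm:multiplet}
Let $N$ be even and $\vF>0$, and assume {\rm(M)} or {\rm(Z)}. Then the ground state space of $\bH$ is an irreducible representation of $U(N)$, with highest weight
\begin{equation}\label{eq:weight}
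\Big(\underbrace{\tfrac k2,\dots,\tfrac k2}_{r},\underbrace{-\tfrac k2,\dots,-\tfrac k2}_{r}\Big).
\end{equation}
In particular all the ground states are neutral, and in case {\rm(Z)} the ground state is a unique flavor singlet.
\end{theorem}

For graphene the degeneracy is therefore exactly $(k+1)(k+2)^2(k+3)/12$, by Weyl's dimension formula. We denote by $\Omega$ the normalized highest weight vector, which is unique up to a phase. For $k\geq1$, the flavor rotations that fix $\Omega$ up to a phase form the subgroup $U(r)\times U(r)$.

Define the density matrix $\gamma_a$ of the flavor $a$ by $\pscal{v,\gamma_au}=\pscal{\Omega,c_a^*(u)c_a(v)\Omega}$. The charge density and the chiral condensate of this flavor are
$$\rho_a(x)=\tr_{\C^2}\big(\gamma_a-\tfrac12\Pi\big)(x,x),\qquad s_a(x)=\tr_{\C^2}\,\sigma^3\big(\gamma_a-\tfrac12\Pi\big)(x,x).$$
The first is the order parameter of quantum Hall ferromagnetism and the second is that of magnetic catalysis. The first is fixed on average by Theorem~\ref{thm:multiplet}. The second is not a conserved quantity, but it dominates the first pointwise.

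\begin{theorem}[Chiral condensate]\label{thm:condensate}
Under the assumptions of Theorem~\ref{thm:multiplet}, there are operators $M_\pm$ on $\gH_\pm$ with
\begin{equation}\label{eq:M}
0\leq M_\pm\leq\tfrac12,\qquad \tr M_+-\tr M_-=\tfrac k2,
\end{equation}
such that the even part of $\gamma_a-\frac12$ is $\tau_a\big(M_+\oplus(-M_-)\big)$ for every $a$. Consequently,
\begin{equation}\label{eq:densities}
\sum_a\rho_a(x)=0,\qquad \int\rho_a=\tau_a\frac k2,\qquad \tau_as_a(x)\geq|\rho_a(x)|.
\end{equation}
\end{theorem}

The two theorems are proved in Section~\ref{sec:chiral}.

\begin{remark}
Flavor rotations map $\Omega$ to states which are physically quite different: spin ferromagnet, antiferromagnet, charge density wave or Kekul\'e order. In a real sample the choice among them is made by the Zeeman energy and by lattice corrections, which are absent from~\eqref{eq:H}.
\end{remark}

\subsection{Thermodynamic limit}

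We now take a constant field $B>0$ and let $L\to\infty$ in such a way that $k=BL^2/(2\pi)$ is an integer.

\begin{corollary}[Spontaneous symmetry breaking]\label{cor:limit}
There is a constant $C$, depending only on $B$ and $\Lambda$, such that
\begin{equation}\label{eq:limit}
\Big|\rho_a(x)-\tau_a\frac B{4\pi}\Big|\leq\frac CL,\qquad \tau_as_a(x)\geq\frac B{4\pi}-\frac CL
\end{equation}
for all $x$, all $\vF>0$ and $L\geq2$. Moreover, \emph{every} ground state, pure or mixed, has long range order:
\begin{equation}\label{eq:LRO}
\sum_{a,b}\pscal{Q_{ab}Q_{ba}}=\frac{Nk(k+N)}4,\qquad \frac1{L^4}\sum_{a,b}\pscal{S_{ab}S_{ba}}\geq N\Big(\frac B{4\pi}\Big)^2.
\end{equation}
\end{corollary}

\begin{proof}
The magnetic translations by vectors in $(L/k)\Z^2$ commute with $\bH$ and with $U(N)$. They fix $\Omega$ up to a phase, by uniqueness. Hence $\rho_a$ is periodic with period $L/k=2\pi/(BL)$, and its mean is $\tau_aB/(4\pi)$.

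The interior elliptic estimate for $D^3$, in a gauge centered at $x$, gives
$$|u(x)|+|(\nabla-iA)u(x)|\leq C(\|u\|+\|D^3u\|)\leq C(1+\Lambda^3)\|u\|$$
for $u\in\gH$. Thus $\sum_j|u_j(x)|^2$ and $\sum_j|(\nabla-iA)u_j(x)|^2$ are bounded uniformly in $L$ for any orthonormal basis $(u_j)$ of $\gH$. Choosing a basis that diagonalizes $\gamma_a$, we see that $\nabla\rho_a$ is uniformly bounded. This gives the first bound in~\eqref{eq:limit}, and the second follows from~\eqref{eq:densities}.

The two operators in~\eqref{eq:LRO} commute with $U(N)$, so their expectations are the same in all ground states. The first is the Casimir operator, whose value for the weight $(w_a)$ is $\sum_aw_a(w_a+N+1-2a)$. The expectation of the second in $\Omega$ is at least $\sum_a\pscal{\Omega,S_{aa}\Omega}^2\geq Nk^2/4$, by~\eqref{eq:densities}.
\end{proof}

\subsection{Splitting of the zeroth Landau level}

The condensate acts on the zero modes as a mass. Keep $B>0$ constant and let $E$ be the ground state energy. For a normalized $u\in\ker D$ and $c=c_a(u)$, the spectral function is the probability measure $\nu_{a,u}$ defined by
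$$\int g\,d\nu_{a,u}=\pscal{\Omega,c\,g(\bH-E)\,c^*\Omega}+\pscal{\Omega,c^*g(E-\bH)\,c\,\Omega}.$$
Without interaction it would be the Dirac mass at zero.

\begin{theorem}[Level splitting]\label{thm:splitting}
We have $\int\lambda\,d\nu_{a,u}(\lambda)=-\tau_a\Delta_L$, where $\Delta_L$ does not depend on $a$ or $u$, and
$$\liminf_{L\to\infty}\ \inf_{\vF>0}\Delta_L\geq\frac{B}{2\sqrt{\Lambda^2+B}}.$$
\end{theorem}

\begin{proof}
The first moment is the expectation of $\{c,[\bH,c^*]\}$. From~\eqref{eq:H2} and $Du=0$ we find
$$\{c,[\bH,c^*]\}=\sum_\mu\Big(\pscal{u,f_\mu u}\rho(f_\mu)+\tfrac12\|f_\mu u\|^2-c_a^*(f_\mu u)c_a(f_\mu u)\Big).$$
By Theorem~\ref{thm:condensate}, $\rho(f_\mu)$ has zero expectation. Since $f_\mu u\in\gH_+$, the first moment equals $-\tau_a\sum_\mu\pscal{u,f_\mu M_+f_\mu u}$. This quadratic form is invariant under the magnetic translations, which act irreducibly on $\ker D$. It is therefore constant on unit vectors. With $P_0$ the projection onto $\ker D$, its value is $-\tau_a\Delta_L$, where
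\begin{equation}\label{eq:Delta}
\Delta_L=\frac1k\tr\Big(M_+\sum_\mu f_\mu P_0f_\mu\Big)\geq\frac12\min{\rm spec}\Big(\sum_\mu f_\mu P_0f_\mu\big|_{\gH_+}\Big).
\end{equation}
We have used that $M_+\geq0$ and $\tr M_+\geq k/2$.

Let $\pi=-i\nabla-A$ and $\mathsf a=(\pi_1+i\pi_2)/\sqrt{2B}$, so that $[\mathsf a,\mathsf a^*]=1$. This identifies the space of upper components with $\ell^2(\mathbb N_0)\otimes\ker D$. The subspace $\gH_+$ corresponds to the levels $n\leq n_\Lambda=\lfloor\Lambda^2/(2B)\rfloor$. We have $e^{-ip\cdot x}\mathsf a\,e^{ip\cdot x}=\mathsf a+z_p$ with $z_p=(p_1+ip_2)/\sqrt{2B}$. Hence
$$e^{ip\cdot x}P_0e^{-ip\cdot x}=\kb{z_p}{z_p}\otimes1,$$
where $|z\rangle$ is the usual normalized coherent state. By~\eqref{eq:tensor}, the operator on the right of~\eqref{eq:Delta} is the compression to $n\leq n_\Lambda$ of $L^{-2}\sum_p\widehat W(p)\kb{z_p}{z_p}$, tensored with the identity.

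We drop the non-negative term $p=0$. The remaining Riemann sum is a matrix of fixed size. It converges to the diagonal matrix with entries
$$\int_0^\infty\frac{e^{-t^2/(2B)}}{n!}\Big(\frac{t^2}{2B}\Big)^ndt=\sqrt{\frac B2}\;\frac{\Gamma(n+\frac12)}{n!}\geq\sqrt{\frac{B}{2n+1}},$$
where the inequality is the log-convexity of $\Gamma$. Since $2Bn\leq\Lambda^2$, the result follows.
\end{proof}

\section{Ground states of chiral Hamiltonians}\label{sec:chiral}

Theorems~\ref{thm:multiplet} and~\ref{thm:condensate} use little more than~\eqref{eq:index} and the form~\eqref{eq:H2} of the Hamiltonian. In this section we state the general result behind them and give some further applications.

\subsection{The general theorem}

Let $\gH=\gH_+\oplus\gH_-$ be any finite dimensional Hilbert space with $k=d_+-d_-\geq0$. Define $\Sigma$, $\sF$, $\bQ$ and $\rho$ as before. By a \emph{chiral Hamiltonian} we mean an operator
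\begin{equation}\label{eq:chiral}
\bH=-\frac12\Delta_\xi+U(\xi)+\rho\big(h(\xi)\big)+\frac12\sum_\mu\rho(f_\mu)^2
\end{equation}
on $L^2(\R^J,\sF)$, where
$$U(\xi)=\frac12\sum_{j=1}^J\omega_j^2\xi_j^2,\qquad h(\xi)=h_0+\sum_{j=1}^J\xi_jh_j,\qquad\omega_j>0.$$
The operators $h_0,\dots,h_J$ are Hermitian and odd, and the finitely many $f_\mu$ are Hermitian and even. The value $J=0$ is allowed. The matrix potential in~\eqref{eq:chiral} tends to $+\infty$, so $\bH$ has a compact resolvent. Our irreducibility hypothesis is the following.
\begin{enumerate}
\item[(I)] The complex Lie algebra generated by $h_0$ and the $f_\mu$ is $\gl(\gH)$.
\end{enumerate}
We denote by $\chi>0$ the ground state of the oscillators. For a subspace $\cV\subset\gH$, let $\Phi_\cV$ be the Slater determinant in which the first $r$ flavors fill $\cV$ and the last $r$ flavors fill $\Sigma\cV^\perp$.

\begin{theorem}[Ground states of chiral Hamiltonians]\label{thm:general}
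Let $N$ be even and let $\bH$ be a chiral Hamiltonian satisfying {\rm(I)}. Then:
\begin{enumerate}
\item[(i)] the ground state space is an irreducible representation of $U(N)$ with highest weight~\eqref{eq:weight};
\item[(ii)] its highest weight vector $\Omega$ satisfies $\pscal{\chi\Phi_\cV,\Omega}\neq0$ for every $\cV$ of dimension $d_+$;
\item[(iii)] the even part of $\gamma_a-\frac12$ is $\tau_a\big(M_+\oplus(-M_-)\big)$, with $M_\pm$ as in~\eqref{eq:M}.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorems~\ref{thm:multiplet} and~\ref{thm:condensate}]
The operator~\eqref{eq:H2} is a chiral Hamiltonian with $J=0$ and $h_0=\vF D$. Hypothesis (I) is Lemma~\ref{lem:graphene} in the Appendix. Finally, (iii) gives
$$\tau_a\rho_a(x)=M_+(x,x)-M_-(x,x),\qquad \tau_as_a(x)=M_+(x,x)+M_-(x,x),$$
and~\eqref{eq:densities} follows.
\end{proof}

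\begin{remark}
In case (M), take for $\cV$ the range of $\1(-\Lambda\leq D\leq0)$. Then $\Phi_\cV$ is the usual trial state of quantum Hall ferromagnetism: all the negative levels are full, and the zeroth level is full for half of the flavors and empty for the others. By (ii), it is never orthogonal to the true ground state.
\end{remark}

\subsection{Retardation and monopoles}

In Coulomb gauge, a transverse photon mode with amplitude $\xi_j$ and real profile $\mathbf a_j(x)$ in the sheet adds the term $\xi_jh_j$ to the kinetic operator, where $h_j=-\vF\Pi\,\sig\cdot\mathbf a_j\,\Pi$. This operator is odd, and (I) does not involve it. Hence \emph{Theorems~\ref{thm:multiplet} and~\ref{thm:condensate} hold unchanged when any finite number of photon modes is included}, with any frequencies and coupling constants.

We may also replace the torus by the round sphere, with a monopole field of flux $k\geq1$. We take an interaction which has a bounded sequence of positive eigenvalues $w_\ell$ on the spherical harmonics, and we include the transverse photon modes up to some angular momentum. For $w_\ell=e^2/(\ell(\ell+1))$, $\ell\geq1$, and any $w_0>0$, this is QED$_3$ in Coulomb gauge with an ultraviolet cut-off. The kernel of $D$ again has dimension $k$ and lies in $\gH_+$, and the proof of Lemma~\ref{lem:graphene} applies without change.

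\begin{corollary}[Lowest monopole multiplet]
For every $k\geq1$, every even $N$ and every coupling, the ground states of this model form one irreducible representation of $U(N)$ with highest weight~\eqref{eq:weight}, and they have zero angular momentum.
\end{corollary}

\begin{proof}
Only the last claim is new. Rotations commute with $U(N)$ and act on the line $\C\Omega$ by a character of $SU(2)$, which must be trivial.
\end{proof}

In the continuum theory, the states in this flux sector correspond to monopole operators~\cite{BKW}. That the lowest ones form a spinless flavor multiplet was found in~\cite{DM} for large flux and many flavors.

\subsection{Lattice models}

Consider a finite connected bipartite graph with sublattices $\mathcal A$ and $\mathcal B$, $|\mathcal A|\geq|\mathcal B|$. Let $t$ be a Hermitian matrix whose entries are non-zero exactly on the edges, and let $V$ be a real positive definite matrix.

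\begin{corollary}[Lieb's theorem for $SU(N)$]
For even $N$, the ground states of
$$\sum_{x,y,a}t_{xy}c_{a}^*(x)c_{a}(y)+\frac12\sum_{x,y}V_{xy}(n_x-r)(n_y-r),\qquad n_x=\sum_ac_a^*(x)c_a(x),$$
are half filled. They form one irreducible representation of $SU(N)$, whose Young diagram has $r$ rows and $|\mathcal A|-|\mathcal B|$ columns.
\end{corollary}

\begin{proof}
Take $\gH_+=\ell^2(\mathcal A)$, $\gH_-=\ell^2(\mathcal B)$, and diagonalize $V$. The resulting $f_\mu$ span the diagonal matrices. Their iterated commutators with $t$ give the matrix units $\kb xy$ of all the edges. These generate $\gsl(\gH)$ because the graph is connected, so (I) holds.
\end{proof}

For $N=2$ this is known~\cite{Lieb,Miyao}. Related results for larger $N$ concern spin chains~\cite{AL} and the attractive Hubbard model~\cite{YK}.

\section{Response to an applied mass term}\label{sec:mass}

We now break the symmetry explicitly and work at positive temperature. Let $\bS=\sum_a\tau_aS_{aa}$, and let $\pscal{\cdot}_{\beta,m}$ be the Gibbs state of $\bH-m\bS$. The next result is independent of Theorem~\ref{thm:general} and does not need (I).

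\begin{theorem}[Catalysis at all temperatures]\label{thm:temperature}
For every chiral Hamiltonian with even $N$, and all $\beta,m>0$,
\begin{equation}\label{eq:catalysis}
\pscal{\bS}_{\beta,m}\geq\frac{Nk}2\tanh\frac{\beta m}2.
\end{equation}
\end{theorem}

There is equality for a non-interacting zeroth Landau level, that is, when $\gH_-=\{0\}$ and all $f_\mu=0$. For graphene in a field of mean $B>0$, we conclude that
$$\liminf_{m\to0^+}\ \liminf_{L,\beta\to\infty}\ \frac{\pscal{\bS}_{\beta,m}}{NL^2}\geq\frac B{4\pi},$$
in whichever order $L$ and $\beta$ tend to infinity. At $m=0$, the chiral susceptibility per unit area is at least $NB\beta/(8\pi)$. The condensate of free fermions in a non-uniform field was studied in~\cite{Parwani}.

We first treat one flavor in a time-dependent background. Let $b(t)$ and $f(t)$ be piecewise constant Hermitian operators on $[0,\beta]$, with $b$ odd and $f$ even. For $m\in\C$, set $T_m=m\Sigma-b+if$. Let $g_m$ be the value at time $\beta$ of the solution to $g'=T_mg$, $g(0)=1$, and define
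$$\zeta(m)=\det(1+g_m)\,\exp\Big(-\frac12\int_0^\beta\tr T_m\Big).$$

\begin{lemma}\label{lem:zeta}
For $m>0$ we have $\zeta(-m)=\overline{\zeta(m)}$, and $|\zeta(m)|\cosh(\beta m/2)^{-k}$ is a non-decreasing function of $m$.
\end{lemma}

\begin{proof}
For real $m$ we have $T_{-m}=-\Sigma T_m^*\Sigma$, hence $g_{-m}=\Sigma(g_m^*)^{-1}\Sigma$. Together with $\det g_m=\exp\int\tr T_m$, this gives the first claim.

Consider the operator
$$i\Sigma\partial_t+V,\qquad V=i\Sigma b+\Sigma f,$$
on $L^2([0,\beta],\gH)$ with antiperiodic boundary conditions. It is self-adjoint and has a compact resolvent. The antiperiodic solutions of $\psi'=T_m\psi$ are its eigenvectors with eigenvalue $im$. Therefore the zeros of $\zeta$ are the points $-i\lambda_j$, where the $\lambda_j$ are its eigenvalues. The order of each zero is at least the multiplicity of the eigenvalue.

The function $\zeta(m)\zeta(-m)$ is even and of exponential type. It is thus an entire function of $m^2$ of order at most $1/2$. Hadamard's factorization gives
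\begin{equation}\label{eq:Hadamard}
\frac d{dm}\log|\zeta(m)|\geq\sum_j\frac m{m^2+\lambda_j^2},\qquad m>0.
\end{equation}

We now follow~\cite{VW}. List the eigenvalues with multiplicity as a non-decreasing sequence $(\lambda_j(V))_{j\in\Z}$, which depends continuously on the bounded Hermitian multiplication operator $V$. Then $|\lambda_j(V)-\lambda_j(V')|\leq\|V-V'\|$. Let $\omega=2\pi/\beta$. Conjugation by $e^{i\omega t}$ changes $V$ into $V-\omega\Sigma$, so that
$$\lambda_j(V-\omega\Sigma)=\lambda_{j-\kappa}(V)$$
for some integer $\kappa$. This integer is a spectral flow and is unchanged when $V$ is deformed to $0$. For $V=0$, the perturbation $-\omega\Sigma$ moves $d_+$ arithmetic progressions of step $\omega$ down by one step, and $d_-$ progressions up by one step. Hence $\kappa=k$, and
$$0\leq\lambda_j-\lambda_{j-k}\leq\omega\qquad\text{for all }j.$$

If $k\geq1$, the eigenvalues therefore split into $k$ doubly infinite sequences with gaps at most $\omega$. Take one of them and let $\theta\in[0,\omega)$ be its first non-negative term. The $n$-th term to the right of $\theta$ lies in $[0,\theta+n\omega]$, and the $n$-th term to the left lies in $[\theta-n\omega,0)$. The contribution of this sequence to~\eqref{eq:Hadamard} is at least
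$$\sum_{n\in\Z}\frac m{m^2+(\theta+n\omega)^2}=\frac\beta2\,\frac{\sinh\beta m}{\cosh\beta m-\cos\beta\theta}\geq\frac\beta2\tanh\frac{\beta m}2.$$
The right side is the derivative of $\log\cosh(\beta m/2)$, which proves the lemma. For $k=0$, \eqref{eq:Hadamard} is already enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:temperature}]
Let $Z(m)=\tr e^{-\beta(\bH-m\bS)}$. By the Feynman-Kac formula for matrix potentials~\cite{Gu}, $Z(m)$ is the integral, against a positive measure on continuous closed paths $\xi(t)$, of the trace $z(m)$ on $\sF$ of the time-ordered exponential of
$$-\bH_m(t)=m\bS-\rho\big(h(\xi(t))\big)-\frac12\sum_\mu\rho(f_\mu)^2.$$
The measure does not depend on $m$. Fix a path. If the $\eta_\mu$ are independent standard Gaussian variables, then
$$\mathbb E\exp\Big(\epsilon m\bS-\epsilon\rho\big(h(\xi(t))\big)+i\sqrt\epsilon\sum_\mu\eta_\mu\rho(f_\mu)\Big)=1-\epsilon\bH_m(t)+O(\epsilon^2),$$
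uniformly in $t$. We use this on each of $\beta/\epsilon$ time steps, with independent variables. For fixed values of these variables the trace factorizes over the flavors. The flavor $a$ contributes $\zeta(\tau_am)$, where $b$ and $f$ take the values $h(\xi(t))$ and $\epsilon^{-1/2}\sum_\mu\eta_\mu f_\mu$ on the step which starts at $t$. Thus
$$z(m)=\lim_{\epsilon\to0}\mathbb E\,\zeta(m)^r\zeta(-m)^r=\lim_{\epsilon\to0}\mathbb E\,|\zeta(m)|^N.$$
By Lemma~\ref{lem:zeta}, $Z(m)\cosh(\beta m/2)^{-Nk}$ is non-decreasing for $m>0$. Taking the logarithmic derivative gives~\eqref{eq:catalysis}.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

We shall use skew Howe duality~\cite[Sec.~4.1]{Howe}. For finite dimensional Hilbert spaces $X$ and $Y$, it states that $\bigwedge(X\otimes Y)$ is a direct sum of tensor products of irreducible representations of $U(X)$ and $U(Y)$, in which each representation of either group occurs in at most one summand. We need two consequences.
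\begin{enumerate}
\item[(H1)] An operator commuting with all $\dG(f\otimes1)$, $f\in\gl(X)$, is a linear combination of the operators $\Gamma(1\otimes u)$, $u\in U(Y)$.
\item[(H2)] The subspace on which $\dG(f\otimes1)=r\tr f$ for all $f$, if it is non-zero, is irreducible under $U(Y)$.
\end{enumerate}
Let $E$ be the ground state energy, $\sE$ the ground state space and $\bP$ the orthogonal projection onto $\sE$.

\bigskip

\noindent{\em Step 1: States as matrices.} Separating the first $r$ flavors from the last $r$, we write $\sF=\sG\otimes\sG$ with $\sG=\bigwedge(\gH\otimes\C^r)$. Then
$$\rho(f)=R(f)\otimes1+1\otimes R(f),\qquad R(f)=\dG(f\otimes1)-\tfrac r2\tr f.$$
The map $R$ is a Lie algebra representation and $R(f)^*=R(f^*)$. Let $\mathscr C$ be the antiunitary operator on $\sG$ which sends the vacuum to the completely filled state and satisfies $\mathscr Cc_a^*(u)\mathscr C^{-1}=c_a(\Sigma u)$. Checking on operators $f$ of rank one, we find
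$$\mathscr CR(f)\mathscr C^{-1}=\mathscr C^{-1}R(f)\mathscr C=-R(\Sigma f^*\Sigma).$$
We identify $\sF$ with the space of operators on $\sG$, equipped with the Hilbert-Schmidt product, through the unitary map $\phi\otimes\mathscr C\phi'\mapsto\kb\phi{\phi'}$. In this picture
\begin{equation}\label{eq:rho}
\rho(f)X=R(f)X-XR(\Sigma f\Sigma).
\end{equation}
So $\rho(f)$ acts as a commutator for even $f$, and as an anticommutator for odd $f$. With $K(\xi)=R(h(\xi))$ and $F_\mu=R(f_\mu)$, the Hamiltonian becomes
\begin{equation}\label{eq:L}
\bH X=\Big(-\frac12\Delta+U\Big)X+KX+XK+\frac12\sum_\mu[F_\mu,[F_\mu,X]].
\end{equation}
It commutes with $X\mapsto X^*$.

For $\cV\subset\gH$, let $\phi_\cV\in\sG$ be the normalized Slater determinant which fills $\cV\otimes\C^r$. Up to a phase, $\mathscr C\phi_\cV=\phi_{\Sigma\cV^\perp}$. We can therefore choose the phase of $\Phi_\cV$ so that
$$\Phi_\cV=\kb{\phi_\cV}{\phi_\cV}.$$
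We abbreviate $\Phi=\Phi_{\gH_+}$. In this state the first $r$ flavors fill $\gH_+$ and the others fill $\gH_-$.

\bigskip

\noindent{\em Step 2: Polar decomposition of ground states.} The following lemma is a form of Lieb's argument~\cite{Lieb,FL}.

\begin{lemma}\label{lem:Lieb}
Let $\bL$ be an operator of the form~\eqref{eq:L}, where $K(\xi)$ and $F_\mu$ are Hermitian matrices on any finite dimensional space, and $K$ is affine in $\xi$. Then $e^{-t\bL}$ preserves the cone of functions with $X(\xi)\geq0$. If $X$ is a ground state with Hermitian values, then $\sgn X(\xi)$ is independent of $\xi$ and commutes with $K(0)$ and with all the $F_\mu$.
\end{lemma}

\begin{proof}
Put $\widetilde K=K+\frac12\sum_\mu F_\mu^2$ and write $\bL=\bL_1-\bL_2$, where
$$\bL_1X=\Big(-\frac12\Delta+U\Big)X+\widetilde KX+X\widetilde K,\qquad \bL_2X=\sum_\mu F_\mu XF_\mu.$$
The Feynman-Kac formula reads
\begin{equation}\label{eq:FK}
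(e^{-t\bL_1}X)(\xi)=\mathbb E_\xi\Big[e^{-\int_0^tU(w_s)ds}\,G_t\,X(w_t)\,G_t^*\Big],
\end{equation}
where $w$ is a Brownian path starting at $\xi$, and $\dot G_s=-G_s\widetilde K(w_s)$, $G_0=1$. Both $e^{-t\bL_1}$ and the bounded operator $\bL_2$ preserve the cone. Dyson's series then shows that
\begin{equation}\label{eq:Dyson}
e^{-t\bL}X\geq e^{-t\bL_1}X\geq0\qquad\text{whenever }X\geq0.
\end{equation}

Let $X=X_+-X_-$ be a Hermitian ground state, split pointwise into its positive and negative parts, and let $e$ be its energy. The function $|X|=X_++X_-$ has the same norm as $X$, and
$$\pscal{|X|,e^{-t\bL}|X|}-\pscal{X,e^{-t\bL}X}=4\re\pscal{X_+,e^{-t\bL}X_-}\geq0.$$
Hence $|X|$ is a ground state, and $X_\pm$ belong to the ground state space. It remains to show that if $Y\geq0$ lies in this space, then $\ker Y(\xi)$ is independent of $\xi$ and invariant under $K(0)$ and the $F_\mu$.

By elliptic regularity, $Y$ is smooth. By~\eqref{eq:Dyson}, the right side of~\eqref{eq:FK} for $Y$ is at most $e^{-te}Y(\xi)$ for almost every $\xi$, and so for every $\xi$ by Fatou's lemma. Suppose that $Y(\xi_0)\phi=0$. Then $Y(w_t)G_t^*\phi=0$ for almost every path starting at $\xi_0$. This expression is continuous in the path and the Wiener measure has full support, so it vanishes for all continuous paths. Take the straight path that reaches a given point $\xi_1$ at time $t$, and let $t\to0$. Then $G_t\to1$, and we get $Y(\xi_1)\phi=0$. The kernel is thus a fixed subspace.

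For $\phi$ in this kernel, the eigenvalue equation gives
\begin{equation}\label{eq:kernel}
0=\big((\bL-e)Y\big)\phi=Y\widetilde K\phi-\sum_\mu F_\mu YF_\mu\phi.
\end{equation}
Taking the scalar product with $\phi$, we obtain $\sum_\mu\pscal{F_\mu\phi,YF_\mu\phi}=0$. Hence each $F_\mu\phi$ lies in the kernel. By~\eqref{eq:kernel} the same is then true of $\widetilde K(0)\phi$, and so of $K(0)\phi$.
\end{proof}

Now let $X\in\sE$ be arbitrary, with polar decomposition $X(\xi)=\mathcal U(\xi)|X(\xi)|$. We apply the lemma on $\sG\oplus\sG$, with the matrices $K\oplus K$ and $F_\mu\oplus F_\mu$. Then $\bL$ is the direct sum of four copies of $\bH$, and
$$\widehat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}\quad\text{is a Hermitian ground state, with}\quad\sgn\widehat X=\begin{pmatrix}0&\mathcal U\\\mathcal U^*&0\end{pmatrix}.$$
It follows that $\mathcal U$ is constant and commutes with $R(h_0)$ and the $R(f_\mu)$. By (I),
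\begin{equation}\label{eq:commutes}
[\mathcal U,R(f)]=[\mathcal U^*,R(f)]=0\qquad\text{for all }f\in\gl(\gH).
\end{equation}

\bigskip

\noindent{\em Step 3: One vector generates all the ground states.} We claim that
\begin{equation}\label{eq:cyclic}
\sE={\rm span}\;U(N)\,\bP(\chi\Phi).
\end{equation}

We first show that the identity operator $1_\sG$, seen as a vector of $\sF$, lies in the span of $U(N)\Phi$. By~\eqref{eq:rho}, it is annihilated by $\rho(f)$ for all even $f$. In the factorization
$$\sF=\textstyle\bigwedge(\gH_+\otimes\C^N)\otimes\bigwedge(\gH_-\otimes\C^N),$$
the vectors with this property form a subspace $\mathscr W_+\otimes\mathscr W_-$, where $\mathscr W_\pm$ are irreducible under $U(N)$ by (H2). We have $\Phi=v_+\otimes v_-$, where $v_+$ is a highest weight vector of $\mathscr W_+$ and $v_-$ is a lowest weight vector of $\mathscr W_-$. Let $\mathscr M$ be the span of $U(N)\Phi$. The raising operators annihilate $v_+$ and generate $\mathscr W_-$ from $v_-$, so $v_+\otimes\mathscr W_-\subset\mathscr M$. The set of all $v$ with $v\otimes\mathscr W_-\subset\mathscr M$ is an invariant subspace of $\mathscr W_+$, and is therefore all of $\mathscr W_+$. Thus $\mathscr M=\mathscr W_+\otimes\mathscr W_-$ contains $1_\sG$.

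Let $\sE'$ be the orthogonal complement in $\sE$ of the right side of~\eqref{eq:cyclic}. It is invariant under $U(N)$ and orthogonal to $\chi\mathscr M$, in particular to $\chi1_\sG$. Take $X=\mathcal U|X|$ in $\sE'$. By~\eqref{eq:commutes} and (H1), $\mathcal U^*$ is a linear combination of the operators $\Gamma(1\otimes u)$ with $u\in U(r)$. Multiplication on the left by such an operator is the action of $u\oplus1\in U(N)$. Therefore $|X|=\mathcal U^*X$ belongs to $\sE'$, and
$$0=\pscal{\chi1_\sG,|X|}=\int\chi(\xi)\tr|X(\xi)|\,d\xi.$$
This forces $X=0$ and proves~\eqref{eq:cyclic}.

In particular $\bP(\chi\Phi)\neq0$, and we may define
\begin{equation}\label{eq:Omega}
\Omega=\frac{\bP(\chi\Phi)}{\|\bP(\chi\Phi)\|}=\lim_{t\to\infty}\frac{e^{-t\bH}\chi\Phi}{\|e^{-t\bH}\chi\Phi\|}.
\end{equation}
By Lemma~\ref{lem:Lieb}, $\Omega(\xi)\geq0$.

\bigskip

\noindent{\em Step 4: Identification of the multiplet.} Let $\sG_0\subset\sG$ be the span of the $\phi_\cV$ with $\dim\cV=d_+$. This is the span of the orbit of $\phi_{\gH_+}$ under $GL(\gH)$. Since $\phi_{\gH_+}$ is a highest weight vector for $\gl(\gH)$, the space $\sG_0$ is irreducible under the $R(f)$.

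Let $\mathscr S$ be the space of functions $X(\xi)$ whose values are operators on $\sG_0$, extended by zero. It reduces $\bH$, and it contains $\chi\Phi_\cV$ whenever $\dim\cV=d_+$. Hence it contains $\Omega$.

If $X\in\sE\cap\mathscr S$ is Hermitian and non-zero, then~\eqref{eq:commutes} and Schur's lemma show that $\sgn X$ is plus or minus the projection onto $\sG_0$. In other words, $X(\xi)$ is definite on $\sG_0$, with a sign independent of $\xi$. Two such functions cannot be orthogonal. But $\sE\cap\mathscr S$ is stable under $X\mapsto X^*$, so it has an orthonormal basis of Hermitian elements. We conclude that $\sE\cap\mathscr S=\C\Omega$, and that $\Omega(\xi)$ is positive definite on $\sG_0$. For every $\cV$ of dimension $d_+$ we obtain
\begin{equation}\label{eq:overlap}
\bP(\chi\Phi_\cV)=c_\cV\,\Omega,\qquad c_\cV=\int\chi(\xi)\pscal{\phi_\cV,\Omega(\xi)\phi_\cV}\,d\xi>0.
\end{equation}

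We now choose $\cV$ conveniently. Let $(e_j^\pm)$ be orthonormal bases of $\gH_\pm$, and let $\cV$ be spanned by the vectors $e_j^++e_j^-$ for $j\leq d_-$ and $e_j^+$ for $j>d_-$. Then $\Sigma\cV^\perp$ is spanned by the $e_j^++e_j^-$ alone, so it is contained in $\cV$. For $a<b$, the space filled by the flavor $a$ in $\Phi_\cV$ thus contains the space filled by the flavor $b$. By the Pauli principle, $Q_{ab}\Phi_\cV=0$. Moreover,
$$Q_{aa}\Phi_\cV=\tau_a\frac{d_+-d_-}2\,\Phi_\cV.$$
Since $\bP$ commutes with $U(N)$, \eqref{eq:overlap} shows that $\Omega$ is a highest weight vector of weight~\eqref{eq:weight}. Such a vector generates an irreducible representation, which is all of $\sE$ by~\eqref{eq:cyclic}. This proves (i), and (ii) is~\eqref{eq:overlap}.

\bigskip

\noindent{\em Step 5: The sign of the condensate.} Call a subspace $\cV$ of dimension $d_+$ \emph{positive} if $\pscal{u,\Sigma u}>0$ for all non-zero $u\in\cV$. The positive subspaces are exactly the graphs of the operators $Z:\gH_+\to\gH_-$ with $\|Z\|<1$. Let $\mathscr P$ be the closed convex cone generated by the $\Phi_\cV$ with $\cV$ positive. It contains $\Phi$.

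Let $b$ be odd and $f$ even, both Hermitian. The operators $g=e^{-b}$ and $g=e^{if}$ satisfy $g^*\Sigma g=\Sigma$, so they map positive subspaces to positive subspaces. By~\eqref{eq:rho},
$$e^{-\rho(b)}\Phi_\cV=\|e^{-R(b)}\phi_\cV\|^2\,\Phi_{e^{-b}\cV},\qquad e^{i\rho(f)}\Phi_\cV=\Phi_{e^{if}\cV}.$$
These two operators therefore preserve $\mathscr P$. So does $e^{-t\rho(f)^2/2}$, which is a Gaussian average of the $e^{is\rho(f)}$. The heat kernel in $\xi$ is positive. By Trotter's formula, $e^{-t\bH}$ preserves the set of functions with values in $\mathscr P$. It then follows from~\eqref{eq:Omega} that $\Omega(\xi)\in\mathscr P$.

For a unit vector $u\in\gH_\pm$, consider the operator $O=\pm\big(c_1^*(u)c_1(u)-\frac12\big)$ on $\sG$. We claim that
\begin{equation}\label{eq:cone}
\re\tr(X'OX)\geq0\qquad\text{for all }X,X'\in\mathscr P.
\end{equation}
It suffices to take $X=\Phi_\cV$ and $X'=\Phi_{\cV'}$, where $\cV$ and $\cV'$ are the graphs of $Z$ and $Z'$. Let $Y=\binom1Z$ and $Y'=\binom1{Z'}$. The scalar product of the corresponding unnormalized one-flavor Slater determinants is $\det(Y'^*Y)=\det(1+Z'^*Z)\neq0$. Differentiating $\det(Y'^*e^{s\kb uu}Y)$ at $s=0$, we find
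$$\tr(X'OX)=\pm|\pscal{\phi_{\cV'},\phi_\cV}|^2\,\pscal{u,(G-\tfrac12)u},\qquad G=Y(Y'^*Y)^{-1}Y'^*.$$
The diagonal blocks of $G$ are
$$G_{++}=(1+Z'^*Z)^{-1},\qquad G_{--}=1-(1+ZZ'^*)^{-1}.$$
For every $T$ with $\|T\|<1$,
$$\re(1+T)^{-1}-\tfrac12=\tfrac12(1+T)^{-1}(1-TT^*)(1+T^*)^{-1}\geq0.$$
Hence $\re G_{++}\geq\frac12\geq\re G_{--}$, which proves~\eqref{eq:cone}.

We apply~\eqref{eq:cone} with $X=X'=\Omega(\xi)$ and integrate over $\xi$. This shows that the even part of $\gamma_1-\frac12$ is $M_+\oplus(-M_-)$ with $M_\pm\geq0$. We have $M_\pm\leq\frac12$ because $0\leq\gamma_1\leq1$. The trace of $\gamma_1-\frac12$ is the eigenvalue $k/2$ of $Q_{11}$, and~\eqref{eq:M} follows.

Finally, $\Omega$ is invariant up to a phase under $U(r)\times U(r)$, so $\gamma_a$ depends only on $\tau_a$. For even $f$,
$$\pscal{\Omega,\rho(f)\Omega}=\int\tr\big(\Omega\,[R(f),\Omega]\big)\,d\xi=0.$$
The even parts of $\gamma_1-\frac12$ and $\gamma_N-\frac12$ are therefore opposite. This proves (iii). \qed

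\appendix
\section{The Lie algebra generated by the projected densities}

Here we verify (I) for graphene. In the first lemma, $\gH_\pm$ are finite dimensional spaces of smooth sections of two Hermitian line bundles over a closed surface, with $\gH_+\neq\{0\}$. The \emph{compression} of a function $f$ to a subspace is the operator $PfP$, where $P$ is the orthogonal projection onto that subspace.

\begin{lemma}\label{lem:Lie}
Assume that no non-zero element of $\gH_+$ vanishes on a non-empty open set.
\begin{enumerate}
\item[(a)] The compressions of smooth functions to $\gH_+$ generate the Lie algebra $\gl(\gH_+)$.
\item[(b)] Suppose that $d_+>d_-$, and let $h$ be an odd Hermitian operator on $\gH=\gH_+\oplus\gH_-$ which is injective on $\gH_-$. Then $h$ and the compressions of smooth functions to $\gH$ generate $\gl(\gH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\fg$ be the generated algebra. For a point $x$, let $e_x\in\gH_+$ be such that $|u(x)|=|\pscal{e_x,u}|$ for all $u\in\gH_+$. Approximating the Dirac mass at $x$ by smooth functions, we see that $\kb{e_x}{e_x}\in\fg$. So there is a non-zero subspace $V$ with $\gl(V)\subset\fg$, and we choose one of maximal dimension.

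Suppose that $V\neq\gH_+$, and pick non-zero elements $u\in V$ and $u'\in V^\perp$. By assumption there is a point $x$ at which neither vanishes. Then $e_x=v+w$, with $v\in V$ and $w\in V^\perp$ both non-zero. The projection $P$ onto $V$ belongs to $\fg$. Decomposing $\kb{e_x}{e_x}$ into eigenvectors of $[P,\cdot\,]$ shows that $\kb vw$ and $\kb wv$ belong to $\fg$. Together with $\gl(V)$ they generate $\gl(V\oplus\C w)$, a contradiction.

(b) By (a) we may assume that $d_-\geq1$, so that $d_+\geq2$. Let $\fg$ be the generated algebra, and let $\fg_0$ be the derived algebra of the subalgebra generated by the compressions alone. Then $\fg_0\subset\gsl(\gH_+)\oplus\gsl(\gH_-)$, and by (a) its projection to the first summand is onto. Since $d_+>d_-$, its projection to the second summand has a non-zero kernel. This kernel is an ideal of the simple algebra $\gsl(\gH_+)$. Therefore $\gsl(\gH_+)\oplus0\subset\fg$.

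Choose a unit vector $w\in\gH_+$ with $hw=0$. We already know that $\kb wv\in\fg$ for $v\in\gH_+$ orthogonal to $w$. Every $u\in\gH_-$ can be written as $u=hv$ with such a $v$, because $h$ is Hermitian and injective on $\gH_-$. Then
$$\big[\kb wv,h\big]=\kb wu\in\fg.$$
As $\fg$ is stable under adjoints, it contains $\kb wv$ and $\kb vw$ for all $v\in\gH$ orthogonal to $w$. These operators generate $\gsl(\gH)$, and the identity is the compression of the constant function $1$.
\end{proof}

\begin{lemma}\label{lem:graphene}
In cases {\rm(M)} and {\rm(Z)}, the operators $D$ and $\Pi f\Pi$, with $f$ smooth, generate $\gl(\gH)$.
\end{lemma}

\begin{proof}
An element of $\gH_+$ is a finite sum of eigenfunctions of $D^2$ with distinct eigenvalues. If it vanishes on an open set, then so does each term, as one sees by applying polynomials in the differential operator $D^2$. Each term is then zero by Aronszajn's unique continuation theorem~\cite{Ar}. So Lemma~\ref{lem:Lie} applies. In case (M), $D$ is injective on $\gH_-$ and part (b) gives the result.

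In case (Z) we have $\gH=V\otimes\C^2$, where $V$ is spanned by the plane waves $|p\rangle$ with $|p|\leq\Lambda$, and $\dim V\geq5$. By part (a), the generated algebra $\fg$ contains $\gl(V)\otimes1$. Moreover,
$$\big[D,\kb p0\otimes1\big]=\kb p0\otimes\sig\cdot p.$$
Taking $p$ along the two axes and using that $\gsl(V)$ is simple, we get $\gsl(V)\otimes\sigma^j\subset\fg$ for $j=1,2$. Next,
$$[X\otimes\sigma^1,X\otimes\sigma^2]=2iX^2\otimes\sigma^3.$$
The squares of traceless matrices span $\gl(V)$. Indeed, their span is invariant under conjugation and contains ${\rm diag}(1,1,0,\dots,0)$, which is neither scalar nor traceless. Hence $\gl(V)\otimes\sigma^3\subset\fg$. The same identity with the Pauli matrices permuted gives $\gl(V)\otimes\sigma^j\subset\fg$ for $j=1,2$, and so $\fg=\gl(\gH)$.
\end{proof}

\end{document}
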